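\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\mathtt{NP}}
\newcommand{\PT}{\mathtt{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\code}{\mathit{code}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\mgen}{\mathfrak{mem}_{\mathit{gen}}}
\newcommand{\mchr}{\mathfrak{mem}_{\mathit{chrom}}}
\newcommand{\rabin}{\mathfrak{rabin}}

\title{On the Inapproximability of Minimal Transition-Based Automata and of the Memory Requirements of Winning Conditions}
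\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove tight hardness of approximation results for the minimisation of $\omega$-automata and for memory in games. Our first result concerns deterministic Büchi automata over two letters. For every $\ee>0$, given such an automaton with $n$ states, it is $\NP$-hard to tell whether $n^{\ee}$ states suffice, or whether $n^{1-\ee}$ states are needed even by history-deterministic Muller automata. The same gap holds for the memory requirements of the language. In particular, determining the general memory requirements of an $\omega$-regular condition is $\NP$-complete. Our second result is that, for Rabin automata, the gap can be widened to the whole range: for every $n\geq 3$, it is $\NP$-hard to tell whether a deterministic Rabin automaton with $n$ states is minimal or is equivalent to one with two states. It follows that it is $\NP$-hard to tell whether a Muller condition requires $2$ or $n$ states of chromatic memory.
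\end{abstract}

\section{Introduction}

\subparagraph*{Games and memory.}
In a game on a graph, Eve and Adam build an infinite path whose edges carry letters. Eve wins if the resulting word belongs to a language $L$, the winning condition. When the game models a synthesis problem, a winning strategy is a controller, and one wants it to have few states. Two parameters of $L$ measure how many are needed:
\begin{itemize}
\item The \emph{general memory requirements}: the least number of states that is enough in every game won by Eve.
\item The \emph{chromatic memory requirements}: the same number, for strategies that look only at the letters when updating their state.
\end{itemize}

Casares \cite{Cas22} proved that the chromatic memory requirements of a Muller condition equal the size of a minimal deterministic Rabin automaton for it, and that determining them is $\NP$-complete. General memory has so far looked easier. It can be read off the Zielonka tree of a Muller condition \cite{DJW97}, and one can decide in polynomial time whether the language of a deterministic parity automaton requires a single state \cite{CO24}. Casares and Ohlmann \cite{CO25} placed the problem in $\NP$ for all deterministic parity automata. We know of no earlier hardness result for it.

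We show that this problem is $\NP$-complete. Moreover, it is $\NP$-hard to approximate either kind of memory within a factor $n^{1-\ee}$, for conditions given by a deterministic Büchi automaton with $n$ states over two letters (Theorem~\ref{thm:memory}). For Muller conditions, we show that it is $\NP$-hard to distinguish chromatic memory $2$ from chromatic memory $n$, for every $n\geq 3$, even when the general memory is known to be $2$ (Theorem~\ref{thm:chromatic}).

\subparagraph*{Minimisation of transition-based automata.}
The main theorem on automata in \cite{Cas22} states that minimising deterministic transition-based Rabin automata is $\NP$-complete. Its proof turns a graph into an automaton with one letter per vertex and one Rabin pair per edge, whose minimal size is the chromatic number of the graph. Abu Radi and Ehlers \cite{AE25} later proved that exact minimisation is already $\NP$-hard for deterministic and history-deterministic Büchi automata. Their reduction, from Hamiltonian paths, also uses an alphabet that grows with the instance.

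We strengthen these results in two directions. In Theorem~\ref{thm:buchi} we take the simplest setting, Büchi automata (which need one Rabin pair) over two letters. We prove that it is $\NP$-hard to distinguish automata of size $n$ that can be reduced to $n^\ee$ states from those that cannot be reduced below $n^{1-\ee}$ states. In the second case, neither history-determinism nor a richer acceptance condition helps. The exponent is optimal, since returning the input is an $n$-approximation. This gives the same inapproximability for all the usual deterministic and history-deterministic models (Corollary~\ref{cor:models}), except for history-deterministic co-Büchi and generalised co-Büchi automata, which can be minimised in polynomial time \cite{AK22,CIKMP25}.

In Theorem~\ref{thm:rabin} we allow many letters and Rabin pairs, as in \cite{Cas22}. For every $n\geq 3$, it is then $\NP$-hard to distinguish minimal Rabin automata of size $n$ from those equivalent to an automaton of size $2$. Unless $\PT=\NP$, a gap of this kind is impossible for Büchi automata (Remark~\ref{rem:limit}), so the two theorems cannot be merged.

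\subparagraph*{Related work.}
Exact minimisation is also $\NP$-complete for state-based Büchi automata \cite{Sch10} and for generalised Büchi automata \cite{CIKMP25}. Determining the chromatic memory is $\NP$-complete for regular reachability and safety conditions \cite{BFRV23}.

Some inapproximability follows directly from the reduction of \cite{Cas22}. With \cite{Zuc07} it gives a factor $n^{1-\ee}$ for Rabin automata with unboundedly many letters and pairs. With a recent preprint on $3$-colourable graphs \cite{Ope26}, which we do not use, it gives a gap between $3$ and any constant. That reduction says nothing about two states, since $2$-colourability of graphs is easy. Nor does it apply to parity automata or to general memory, since both can be optimised in polynomial time for the languages it produces.

Our constructions borrow several ideas. Languages that ask whether some token survives forever were used by Kuperberg and Skrzypczak \cite{KS15} to separate history-deterministic from deterministic co-Büchi automata. Taking a power of a graph inside a reduction is how Chalermsook, Laekhanukit and Nanongkai \cite{CLN14} obtained tight hardness for finding a small finite automaton consistent with a sample, improving on \cite{PW93}. In that problem the words outside the sample are unconstrained, whereas here the language is fully specified. The automaton of Lemma~\ref{lem:upper} is a variant of the breakpoint construction \cite{MH84}. The tags of Section~\ref{sec:rabin} imitate the product of a graph with a clique, familiar from work on Hedetniemi's conjecture.

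\paragraph*{Organisation of this paper.}
Section~\ref{sec:automata} is about automata. It contains the definitions (Section~\ref{sec:defs}), the result on Büchi automata (Section~\ref{sec:buchi}) and the result on Rabin automata (Section~\ref{sec:rabin}). Section~\ref{sec:memory} treats memory for $\omega$-regular conditions, and Section~\ref{sec:chromatic} treats chromatic memory for Muller conditions.

\section{Approximating minimal transition-based automata}\label{sec:automata}

After fixing the definitions, we give two independent reductions. The one in Section~\ref{sec:buchi} starts from graph colouring, and the one in Section~\ref{sec:rabin} from hypergraph colouring.

\subsection{Automata over infinite words}\label{sec:defs}

\subsubsection*{General notations}
We write $[k]=\{1,\dots,k\}$, and $\Inf(w)$ for the set of elements occurring infinitely often in a sequence $w$. The image $f(S)$ of a set under a partial map consists of the values $f(p)$, $p\in S$, that are defined.

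An undirected graph $G=(V,E)$ has no loops, and $E$ is a symmetric set of ordered pairs. Its chromatic number is $\chi(G)$, and the size of its largest independent set is $\alpha(G)$. In a hypergraph, a set of vertices is \emph{independent} if it contains no hyperedge. A hypergraph is \emph{$2$-colourable} if its vertices can be split into two independent sets.

A problem of distinguishing two cases is $\NP$-hard if some polynomial-time reduction maps satisfiable formulas to the first case and unsatisfiable ones to the second.

\subsubsection*{Automata}
A \emph{transition structure} over an alphabet $\Sigma$ consists of a finite set of states, an initial state and a finite set $\Delta$ of transitions, each with a source, a letter and a target. Every state has at least one outgoing transition for each letter. If it always has exactly one, the structure is \emph{deterministic}, and $q\cdot w$ denotes the state reached from $q$ by reading $w$. A \emph{run} is an infinite path from the initial state.

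An \emph{automaton} is a transition structure in which some subsets of $\Delta$ are declared accepting. A run $\varrho$ is accepting if $\Inf(\varrho)$ is, and the automaton recognises the set of words that have an accepting run. Its \emph{size} is its number of states. It is \emph{history-deterministic} if the transitions can be chosen one by one, knowing only the letters read so far, so that the run is accepting on every word of the language. Deterministic automata are history-deterministic.

\subsubsection*{Acceptance conditions}
\begin{description}
\item[Muller.] Any family of subsets of $\Delta$ may be declared accepting.
\item[Rabin.] We are given pairs $(I,F)$ of subsets of $\Delta$. A set is accepting if, for some pair, it meets $I$ and avoids $F$.
\item[Büchi.] We are given a set of \emph{accepting transitions}. A set is accepting if it contains one of them.
\end{description}
The Streett and co-Büchi conditions are the complements of the Rabin and Büchi conditions. These, as well as the parity and generalised (co-)Büchi conditions, are special cases of the Muller condition on the same structure. We write $\rabin(L)$ for the least size of a deterministic Rabin automaton recognising $L$.

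We use two standard facts.

\begin{lemma}[consequence of \cite{BL69}]\label{lem:resolver}
Let $\B$ be a history-deterministic Muller automaton recognising $L$. There are a deterministic transition structure $\D$ and a map $\pi$ from its states and transitions to those of $\B$ with the following properties. The map $\pi$ preserves the initial state, sources, letters and targets. For each $w\in L$, it sends the run of $\D$ over $w$ to an accepting run of $\B$.
\end{lemma}
\begin{proof}
Consider the game in which one player chooses letters and the other answers with transitions of $\B$, the latter winning if the word is not in $L$ or the run is accepting. It is a finite game with an $\omega$-regular condition, and the second player wins it. By the Büchi--Landweber theorem, some finite-memory strategy is winning. Let $\D$ be the product of $\B$ with this memory, restricted to the moves of the strategy.
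\end{proof}

\begin{lemma}\label{lem:union}
In a deterministic Rabin automaton, let $w$ lead from the initial state to $q$, and let $y,z$ be non-empty words with $q\cdot y=q\cdot z=q$. If $wy^\omega$ and $wz^\omega$ are rejected, then so is $w(yz)^\omega$.
\end{lemma}
\begin{proof}
If the union of the two cycles meets $I$ and avoids $F$, then so does one of them.
\end{proof}

\subsection{Minimal Büchi automata cannot be approximated within \texorpdfstring{$n^{1-\ee}$}{n\^{}(1-e)}}\label{sec:buchi}

The goal of this section is Theorem~\ref{thm:buchi}. We reduce from the following problem, whose hardness is due to Feige and Kilian and was derandomised by Zuckerman.

\begin{proposition}[\cite{FK98,Zuc07}]\label{prop:zuckerman}
For every $\eta>0$, given a graph $G$ with $m$ vertices, it is $\NP$-hard to distinguish the case $\chi(G)\leq m^\eta$ from the case $\alpha(G)\leq m^\eta$.
\end{proposition}

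Fix $r\geq 1$ and a graph $G=(V,E)$ with $V=[m]$ and $m\geq r+1$.

The language we define describes a shell game. There are $r+1$ cups, and at the start of a round the last one is empty. A vertex $x_j$ is announced for each cup $j\in[r]$. Then a cup $j$ is tested against an edge $(u,v)$. Its ball stays in place if $x_j=u$, moves to the last cup if $x_j=v$, and disappears otherwise. Finally, some cup $i$ is emptied and exchanged with the last one. A word is accepted if no ball can survive forever.

A colouring of the $x_j$ determines where each ball goes \emph{if} it survives. We will see that an automaton has to remember this for all the balls, while it needs to check the survival of only one ball at a time.

\begin{definition}
A \emph{round} is a triple $\rho=(x,t,i)$, where $x\in V^r$, $t=(j,u,v)$ is a \emph{test} with $j\in[r]$ and $(u,v)\in E$, and $i\in[r+1]$ is a \emph{target}. We define partial maps $g_{x,t}\colon[r]\rightharpoonup[r+1]$ and $h_i\colon[r+1]\rightharpoonup[r]$ by
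\[
g_{x,t}(p)=\begin{cases}
p&\text{if }p\neq j\text{ or }x_j=u,\\
r+1&\text{if }p=j\text{ and }x_j=v,\\
\text{undefined}&\text{otherwise,}
\end{cases}
\qquad
h_i(p)=\begin{cases}
\text{undefined}&\text{if }p=i,\\
i&\text{if }p=r+1\neq i,\\
p&\text{otherwise,}
\end{cases}
\]
and we put $f_\rho=h_i\circ g_{x,t}$. A \emph{thread} of a finite or infinite sequence of rounds $\rho_1\rho_2\dots$ is a sequence $p_0p_1\dots$ in $[r]$ such that $f_{\rho_l}(p_{l-1})=p_l$ for every index $l$ of the sequence of rounds.
\end{definition}

For a tuple $a=(a_1,\dots,a_s)$ of positive integers, let $\enc a=0^{a_1}1\cdots0^{a_s}1$. The \emph{code} of $\rho=(x,t,i)$ is $\code(\rho)=\enc x\enc t\enc i1$. We define $L_{G,r}\subseteq\{0,1\}^\omega$ as the set of words that have \emph{no} suffix of the form $\code(\rho_1)\code(\rho_2)\dots$ in which $\rho_1\rho_2\dots$ has a thread.

\begin{remark}
Every code starts with $0$ and contains the factor $11$ exactly once, at its end. Hence $\code(\rho_1)\code(\rho_2)\dots$ belongs to $L_{G,r}$ if and only if no suffix of $\rho_1\rho_2\dots$ has a thread. The language $L_{G,r}$ is prefix-independent.
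\end{remark}

\begin{lemma}\label{lem:upper}
For each $r$ there is a constant $C_r$ with the following property. From $G$ and a colouring of $G$ with $\kappa\leq m$ colours, one can build a deterministic Büchi automaton of size at most $C_r\,m^4\kappa^r$ recognising $L_{G,r}$. For fixed $r$, this takes polynomial time.
\end{lemma}
\begin{proof}
Let $c$ be the colouring, and let $\rho=(x,t,i)$ be a round with $t=(j,u,v)$. Define a total map $\hat g_{x,t}$ on $[r]$ that sends $j$ to $r+1$ if $c(x_j)=c(v)$, and is the identity in all other cases. Since $c(u)\neq c(v)$, it extends $g_{x,t}$. Thus $\hat f_\rho=h_i\circ\hat g_{x,t}$ extends $f_\rho$.

We first describe an automaton that reads whole rounds. Its states are the pairs $(S,p)$ with $p\in S\subseteq[r]$. On reading $\rho$, it does the following.
\begin{enumerate}[(a)]
\item If $f_\rho(p)$ is defined, it takes a non-accepting transition to $(\hat f_\rho(S),f_\rho(p))$.
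\item Otherwise it takes an accepting transition. Let $S'=\hat f_\rho(S\setminus\{p\})$. The next state is $(S',\min S')$ if $S'\neq\emptyset$. If $S'=\emptyset$, the next state is $([r],1)$, and we call the transition a \emph{reset}.
\end{enumerate}
We claim that, from any state, the run over $\rho_1\rho_2\dots$ takes finitely many accepting transitions if and only if some suffix of $\rho_1\rho_2\dots$ has a thread.

If eventually only rule (a) applies, the successive values of $p$ form such a thread. Conversely, suppose that some suffix has a thread and that rule (b) applies infinitely often. Apart from resets, $|S|$ never increases, and it decreases under rule (b). So there are infinitely many resets. After a reset that occurs within the suffix, $S=[r]$ contains the current position of the thread. Whenever this position lies in $S$, the next transition is not a reset and the next position lies in the new set. Indeed, $\hat f_\rho$ extends $f_\rho$, and under rule (b) the position differs from $p$, because $f_\rho$ is defined on it. Thus there is no further reset, a contradiction. This proves the claim.

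We now pass to binary words. Cut the input after each letter $1$ that is preceded by a $1$, and call the resulting factors \emph{segments}; the last one may be infinite. The automaton stores the last letter, an error flag, the pair $(S,p)$, and the following data about the current segment:
\begin{itemize}
\item the number of factors $0^a1$ completed, and the number of letters $0$ (at most $m$) read since the last of them;
\item the values $c(x_1),\dots,c(x_r)$, $x_p$, $j$, $u$, $v$ and $i$, as far as they have been read.
\end{itemize}
This takes at most $C_r\,m^4\kappa^r$ states. The data determine $\hat f_\rho$ and $f_\rho(p)$, so the automaton can apply rule (a) or (b) on the last letter of a code. They also let it notice when the segment stops being a prefix of a code. In that case it raises the flag, takes accepting transitions up to the end of the segment, and starts the next segment from $([r],1)$. All remaining transitions are non-accepting. Initially, $(S,p)=([r],1)$.

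Suppose that the input has an infinite segment, or infinitely many segments that are not codes. Then it is accepted. It also lies in $L_{G,r}$, since none of its suffixes is a concatenation of codes. In the remaining case all segments are eventually codes, and the claim shows that the input is accepted exactly when it lies in $L_{G,r}$.
\end{proof}

For the lower bounds, we call $(x^0,x^1,t)$ a \emph{conflict} if $x^0,x^1\in V^r$ and $t=(j,u,v)$ is a test with $x^0_j=u$ and $x^1_j=v$.

\begin{lemma}\label{lem:conflict}
The following properties hold.
\begin{enumerate}[(1)]
\item If $\varphi\colon V^r\to M$ and $|M|<(m/\alpha(G))^r$, then there is a conflict $(x^0,x^1,t)$ with $\varphi(x^0)=\varphi(x^1)$.
\item For every conflict $(x^0,x^1,t)$, every target $i$ and every $p'\in[r]$, there is $b\in\{0,1\}$ such that $p'$ is in the image of $f_{(x^b,t,i)}$.
\item For every conflict $(x^0,x^1,t)$ and every $b\in\{0,1\}$, there is a target $i$ such that $f_{(x^b,t,i)}$ is a permutation of $[r]$.
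\item Suppose that $r$ rounds are played, and that in each of them an opponent chooses $x$ and $t$, after which we choose the target. We can ensure that this sequence of $r$ rounds has no thread.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), some fibre of $\varphi$ has more than $\alpha(G)^r$ elements. Its projection on some coordinate $j$ therefore has more than $\alpha(G)$ elements, and contains both ends of an edge $(u,v)$.

For (2) and (3), note that $g_{x^0,t}$ is a bijection from $[r]$ onto $[r+1]\setminus\{r+1\}$, that $g_{x^1,t}$ is a bijection from $[r]$ onto $[r+1]\setminus\{j\}$, and that $h_i$ is a bijection from $[r+1]\setminus\{i\}$ onto $[r]$. The first two images together cover $[r+1]$, which gives (2). For (3), take $i=r+1$ if $b=0$, and $i=j$ if $b=1$.

For (4), let $S$ be the set of positions in which a thread of the rounds played so far can end; initially $S=[r]$. Choose $i\in g_{x,t}(S)$ whenever this set is non-empty. Then $|S|$ decreases in each round until $S$ is empty.
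\end{proof}

\begin{lemma}\label{lem:lower}
Every history-deterministic Muller automaton recognising $L_{G,r}$ has at least $(m/\alpha(G))^r$ states.
\end{lemma}
\begin{proof}
Suppose that $\B$ is such an automaton with fewer states, and take $\D$ and $\pi$ from Lemma~\ref{lem:resolver}. We will find a set of transitions of $\B$ that is both accepting and not accepting.

For each state $s$ of $\D$, apply Lemma~\ref{lem:conflict}(1) to the map $x\mapsto\pi(s\cdot\enc x)$, obtaining a conflict $(x^0_s,x^1_s,t_s)$. For $b\in\{0,1\}$ and $i\in[r+1]$, put
\[
\rho(s,b,i)=(x^b_s,t_s,i),\qquad s[b,i]=s\cdot\code(\rho(s,b,i)).
\]
Consider the path of $\D$ from $s$ labelled by this code. Its image under $\pi$ splits as $P(s,b)\,P'(s,b,i)$, where $P(s,b)$ is labelled by $\enc{x^b_s}$. By the choice of the conflict, $P(s,0)$ and $P(s,1)$ have the same endpoints. So, for all $b,b'\in\{0,1\}$,
\begin{equation}\label{eq:swap}
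\begin{gathered}
P(s,b')\,P'(s,b,i)\text{ is a path of $\B$ from }\pi(s)\text{ to }\pi(s[b,i]),\\
\text{labelled by }\code(\rho(s,b',i)).
\end{gathered}
\end{equation}
Form the directed multigraph on the states of $\D$ that has an arc from $s$ to $s[b,i]$ for each triple $(s,b,i)$. Let $Z$ be a strongly connected component that is reachable from the initial state and that no arc leaves. Let $T$ be the set of transitions of $\B$ occurring in the paths $P(s,b)$ and $P'(s,b,i)$ with $s\in Z$.

\begin{description}
\item[$T$ is accepting:] Walk from the initial state to $Z$, and then alternate two phases forever. In the first, follow a walk that uses every arc of $Z$. In the second, follow $r$ arcs with $b=0$, choosing the targets as in Lemma~\ref{lem:conflict}(4). No thread can cross a phase of the second kind, so the word read belongs to $L_{G,r}$. The image under $\pi$ of the run of $\D$ is therefore accepting. The set of transitions that it takes infinitely often is $T$.

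\item[$T$ is not accepting:] Form a directed multigraph on $Z\times[r]$ as follows. For $s\in Z$, bits $b,b'$, a target $i$ and positions with $f_{\rho(s,b',i)}(p)=p'$, put an arc from $(s,p)$ to $(s[b,i],p')$. We say that this arc has \emph{type} $(s,b,b',i)$ and \emph{carries} the path in~\eqref{eq:swap}. Let $Z'$ be a strongly connected component that no arc enters from outside.

Suppose that $s\in Z$ and $(s[b,i],p')\in Z'$. By Lemma~\ref{lem:conflict}(2), for some $b'$ an arc of type $(s,b,b',i)$ ends in this vertex. That arc lies inside $Z'$. Since $Z$ is strongly connected, going backwards in this way shows that every state of $Z$ is the first component of a vertex of $Z'$. The same observation then shows that each $P'(s,b,i)$ with $s\in Z$ is part of a path carried by an arc inside $Z'$.

Now fix $s\in Z$ and $b'$. By Lemma~\ref{lem:conflict}(3), choose $i$ such that $f_{\rho(s,b',i)}$ is a permutation. Take a vertex $(s[0,i],p')\in Z'$. An arc of type $(s,0,b',i)$ ends in it, and this arc lies inside $Z'$. So $P(s,b')$ is also part of a path carried by an arc inside $Z'$.

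Take a closed walk through all the arcs inside $Z'$, starting in some vertex $(s,p)$, and repeat it forever. Concatenate the paths carried by its arcs, after a path of $\B$ from the initial state to $\pi(s)$. This gives a run of $\B$ whose set of transitions taken infinitely often is exactly $T$. The second components along the walk form a thread of the rounds it reads. So the word read is not in $L_{G,r}$, and $T$ is not accepting.\qedhere
\end{description}
\end{proof}

\begin{theorem}\label{thm:buchi}
Let $0<\ee<1/2$. Given a deterministic Büchi automaton with $n$ states recognising a prefix-independent language $L\subseteq\{0,1\}^\omega$, it is $\NP$-hard to distinguish the following cases:
\begin{enumerate}[a)]
\item Some deterministic Büchi automaton with at most $n^\ee$ states recognises $L$.
\item Every history-deterministic Muller automaton recognising $L$ has at least $n^{1-\ee}$ states.
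\end{enumerate}
\end{theorem}
\begin{proof}
Let $r=\lceil6/\ee\rceil$, and let $G$ be an instance of Proposition~\ref{prop:zuckerman} with $\eta=1/r$. We may assume that $m\geq\max(C_r,r+1)$, as smaller instances can be solved directly. Apply Lemma~\ref{lem:upper} to the colouring that gives each vertex its own colour. This yields in polynomial time an automaton for $L_{G,r}$ with at most $m^{r+5}$ states. Add unreachable states so that its size is exactly $n=m^{r+5}$. Then $m^6\leq n^\ee$.

If $\chi(G)\leq m^{1/r}$, Lemma~\ref{lem:upper} gives an automaton of size at most $C_rm^5\leq m^6\leq n^\ee$. If $\alpha(G)\leq m^{1/r}$, Lemma~\ref{lem:lower} gives the lower bound $m^{r-1}=n/m^6\geq n^{1-\ee}$.
\end{proof}

\begin{corollary}\label{cor:models}
Consider any of the following classes of automata over two letters:
\begin{itemize}
\item deterministic or history-deterministic automata with a Büchi, generalised Büchi, parity, Rabin, Streett or Muller condition;
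\item deterministic automata with a co-Büchi or generalised co-Büchi condition.
\end{itemize}
For an automaton of size $n$ in the class, let $k$ be the least size of an equivalent one in the class. Let $0<\ee<1$ and $d\geq1$. Unless $\PT=\NP$, no polynomial-time algorithm always outputs a number in $[k,kn^{1-\ee}]$, and none always outputs a number in $[k,k^d]$.
\end{corollary}
\begin{proof}
Each class in the first item contains the deterministic Büchi automata and consists of history-deterministic Muller automata. Apply Theorem~\ref{thm:buchi} with $\ee/3$ for the first claim, and with $1/(d+2)$ for the second. For the second item, complement the acceptance condition, which does not change the size of a deterministic automaton.
\end{proof}

\begin{remark}\label{rem:limit}
The bound $n^\ee$ in case a) of Theorem~\ref{thm:buchi} cannot be replaced by a constant, unless $\PT=\NP$. Let $\A$ be a deterministic Büchi automaton of size $n$, and let $k$ be the least size of an equivalent one. By \cite{AK22}, one can compute in polynomial time a minimal history-deterministic co-Büchi automaton for the complement language. It has $k'\leq k$ states. If $3^{k'}<n$, determinise it with the breakpoint construction \cite{MH84} and complement the result; otherwise keep $\A$. This gives in polynomial time an equivalent deterministic Büchi automaton of size at most $\min(n,3^k)$.
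\end{remark}

\subsection{Telling minimal Rabin automata from two-state ones is NP-hard}\label{sec:rabin}

We now prove Theorem~\ref{thm:rabin}. As in \cite{Cas22}, we only use \emph{Muller languages}. These are the languages $L_\F=\{w\in\Gamma^\omega:\Inf(w)\in\F\}$, where $\F$ is a \emph{Muller condition} over $\Gamma$, that is, a family of non-empty subsets of $\Gamma$. We reduce from the following problem; see also the account in \cite{Sak14}.

\begin{proposition}[\cite{Hol02}, building on \cite{GHS02}]\label{prop:holmerin}
For every $\delta>0$, given a $4$-uniform hypergraph with vertex set $V$, it is $\NP$-hard to distinguish the case where it is $2$-colourable from the case where all its independent sets have fewer than $\delta|V|$ vertices.
\end{proposition}

Fix $n\geq3$ and a $4$-uniform hypergraph $H$ with vertex set $V$ and at least one hyperedge. The alphabet is $\Gamma=V\times V\times[n]$.

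\begin{definition}
For a vertex $u$, a hyperedge $e$ and $i\in[n]$, the set $\{u\}\times e\times\{i\}$ is a \emph{row}, and the set $e\times\{u\}\times\{i\}$ is a \emph{column}. Both have \emph{pivot} $u$ and \emph{tag} $i$. Rows and columns are called \emph{blocks}. A \emph{couple} $(X,Y)$ consists of a row $X$ and a column $Y$ with the same pivot and different tags. We put
\[
\F_{H,n}=\{B\neq\emptyset\;:\;B\subseteq X\cup Y,\ B\neq X\text{ and }B\neq Y\text{ for some couple }(X,Y)\}.
\]
\end{definition}

A block determines its pivot, its tag and whether it is a row or a column. Every block is part of a couple. Moreover, \emph{no block belongs to $\F_{H,n}$}. Indeed, if a block is contained in $X\cup Y$ for a couple $(X,Y)$, then it is contained in $X$ or in $Y$, since their tags differ. As all blocks have four letters, it is equal to $X$ or to $Y$.

\begin{lemma}\label{lem:ontop}
Consider a deterministic transition structure over $\Gamma$, and a map $\sigma$ from blocks to states such that:
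\begin{enumerate}[(1)]
\item $\sigma(X)\cdot a=\sigma(X)$ for every block $X$ and every $a\in X$;
\item every block $X$ contains a letter that sends all states to $\sigma(X)$;
\item $\sigma(X)\neq\sigma(Y)$ for every couple $(X,Y)$.
\end{enumerate}
Then one can compute in polynomial time Rabin pairs with which the structure recognises $L_{\F_{H,n}}$.
\end{lemma}
\begin{proof}
We use pairs of two kinds.
\begin{itemize}
\item For a block $X$ and $a\in X$, let $I$ contain all transitions, and let $F$ contain those whose letter is not in $X\setminus\{a\}$.
\item For a couple $(X,Y)$, let $F$ contain the transitions whose letter is not in $X\cup Y$. Let $I$ contain those that read a letter of $X$ from a state other than $\sigma(X)$, or a letter of $Y$ from a state other than $\sigma(Y)$.
\end{itemize}
Let $w\in\Gamma^\omega$ and $B=\Inf(w)$. The pairs of the first kind accept $w$ exactly when $B$ is a proper subset of a block, and in that case $B\in\F_{H,n}$.

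Suppose that the pair of a couple $(X,Y)$ accepts $w$. Then $B\subseteq X\cup Y$. If $B=X$, then by (1) and (2) the run eventually stays in $\sigma(X)$, so it takes transitions of $I$ only finitely often. Hence $B\neq X$. Likewise $B\neq Y$, and so $B\in\F_{H,n}$.

Conversely, let $B\in\F_{H,n}$, as witnessed by $(X,Y)$. If $B$ is a proper subset of $X$ or of $Y$, a pair of the first kind accepts $w$. Otherwise $B$ meets both $X$ and $Y$, so infinitely often a letter of $X$ is immediately followed by a letter of $Y$. If the first letter is not read from $\sigma(X)$, its transition is in $I$. If it is, then by (1) the second letter is read from $\sigma(X)$ too, and by (3) its transition is in $I$. So the pair of $(X,Y)$ accepts $w$.
\end{proof}

\begin{lemma}\label{lem:small}
One can build in polynomial time a deterministic Rabin automaton of size $n$ recognising $L_{\F_{H,n}}$. If $H$ is $2$-colourable, there is also one of size $2$.
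\end{lemma}
\begin{proof}
For the first claim, take the states $[n]$ and put $q\cdot(u,v,i)=i$. Lemma~\ref{lem:ontop} applies, with $\sigma(X)$ the tag of $X$.

For the second, let $c\colon V\to\{0,1\}$ take both values on each hyperedge. Take the states $\{0,1\}$ and put
\[
q\cdot(u,v,i)=\begin{cases}c(u)&\text{if }c(u)\neq c(v),\\ q&\text{if }c(u)=c(v).\end{cases}
\]
Let $\sigma$ send the rows with pivot $u$ to $c(u)$, and the columns with pivot $u$ to $1-c(u)$. Property (3) is clear. The letter $(u,v,i)$ fixes both $c(u)$ and $1-c(v)$, which gives (1). For (2), consider a block with pivot $u$, hyperedge $e$ and tag $i$, and pick $v\in e$ with $c(v)\neq c(u)$. The letter $(u,v,i)$ sends both states to $c(u)$, and the letter $(v,u,i)$ sends both states to $1-c(u)$. The initial states can be chosen arbitrarily.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $K\geq1$, and suppose that all independent sets of $H$ have fewer than $|V|/(K2^K)$ vertices. For every map $\varphi\colon V\times V\to[K]$, there are a vertex $u$ and hyperedges $e,e'$ such that $\varphi$ is constant on $(\{u\}\times e)\cup(e'\times\{u\})$.
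\end{lemma}
\begin{proof}
Let $R(u)$ be the set of $\lambda\in[K]$ such that $\varphi$ is constantly $\lambda$ on $\{u\}\times e$ for some hyperedge $e$. Define $R'(u)$ in the same way from the sets $e\times\{u\}$. Suppose that $R(u)\cap R'(u)=\emptyset$ for every $u$. Choose $U\subseteq V$ with $|U|\geq|V|/2^K$ on which $R(u)$ takes a single value $R$.

Let $\lambda\in[K]$. If $\lambda\notin R$, then for each $u\in U$ the set $\{v:\varphi(u,v)=\lambda\}$ is independent. If $\lambda\in R$, then for each $v\in U$ we have $\lambda\notin R'(v)$, so the set $\{u:\varphi(u,v)=\lambda\}$ is independent. In both cases, $\varphi$ takes the value $\lambda$ on fewer than $|U||V|/(K2^K)$ elements of $U\times U$. Summing over $\lambda$ gives $|U|<|V|/2^K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:large}
Let $K=(n-1)^n$. If all independent sets of $H$ have fewer than $|V|/(K2^K)$ vertices, then $\rabin(L_{\F_{H,n}})\geq n$.
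\end{lemma}
\begin{proof}
Suppose that a deterministic Rabin automaton with at most $n-1$ states recognises $L_{\F_{H,n}}$. For each letter $a$, let $q(a)$ be a state visited infinitely often by the run over $a^\omega$. It is reachable, and $q(a)\cdot a^l=q(a)$ for some $l\geq1$. The map
\[
\varphi(u,v)=\bigl(q(u,v,1),\dots,q(u,v,n)\bigr)
\]
takes at most $K$ values. By Lemma~\ref{lem:cross}, it has a constant value $(q_1,\dots,q_n)$ on some set $(\{u\}\times e)\cup(e'\times\{u\})$. There are fewer than $n$ states, so $q_i=q_j$ for some $i\neq j$. Call this state $q$.

The blocks $X=\{u\}\times e\times\{i\}$ and $Y=e'\times\{u\}\times\{j\}$ form a couple, and $q(a)=q$ for all $a\in X\cup Y$. Concatenating cycles, we get words $y$ and $z$ with $q\cdot y=q\cdot z=q$ whose sets of letters are exactly $X$ and $Y$. Let $w$ lead to $q$. The words $wy^\omega$ and $wz^\omega$ are rejected, since no block belongs to $\F_{H,n}$. The word $w(yz)^\omega$ is accepted, since $X\cup Y\in\F_{H,n}$. This contradicts Lemma~\ref{lem:union}.
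\end{proof}

\begin{theorem}\label{thm:rabin}
Let $n\geq3$. Given a deterministic Rabin automaton with $n$ states recognising a Muller language $L$, it is $\NP$-hard to distinguish the case $\rabin(L)\leq2$ from the case $\rabin(L)=n$.
\end{theorem}
\begin{proof}
Let $K=(n-1)^n$, and let $H$ be an instance of Proposition~\ref{prop:holmerin} with $\delta=1/(K2^K)$. We may assume that $H$ has a hyperedge. Output the automaton of size $n$ from Lemma~\ref{lem:small}. The two cases follow from Lemmas~\ref{lem:small} and~\ref{lem:large}.
\end{proof}

\begin{corollary}
For every fixed $k\geq2$, it is $\NP$-hard to decide whether a deterministic Rabin automaton has an equivalent one of size at most $k$. Unless $\PT=\NP$, there is no function $\psi$ for which a number between $\rabin(L)$ and $\psi(\rabin(L))$ can be computed in polynomial time from a deterministic Rabin automaton for $L$. The same holds for Streett automata.
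\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:rabin} with $n=k+1$, and with $n>\max(2,\psi(1),\psi(2))$, respectively. For Streett automata, complement the language.
\end{proof}

\section{Memory in games}\label{sec:memory}

We recall the definitions in Section~\ref{sec:games}. In Section~\ref{sec:general} we show that the languages $L_{G,r}$ also give a gap for general memory.

\subsection{Games and memory structures}\label{sec:games}

A \emph{game} with winning condition $L\subseteq\Sigma^\omega$ is a directed graph without dead ends, with an initial vertex, in which each vertex belongs to Eve or to Adam. Edges are labelled by letters or left unlabelled, and every infinite path must carry infinitely many letters. The owner of the current vertex chooses the next edge. Eve wins a play if the word it carries is in $L$, and she wins the game if she has a strategy that wins every play.

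A \emph{memory structure} is a finite set $M$ with an initial element and an update function, which gives the next element of $M$ from the current one and the edge taken. It is \emph{chromatic} if the update depends only on the letter of the edge, and unlabelled edges leave the memory unchanged. A strategy \emph{uses} $M$ if each of its choices depends only on the current vertex and the current element of $M$. We write $\mgen(L)$ for the least $k$ such that, in every game with condition $L$ that Eve wins, she has a winning strategy using a memory structure of size at most $k$. Allowing only chromatic structures defines $\mchr(L)$.

Eve needs no memory in Rabin games, so a deterministic Rabin automaton for $L$ can serve as a chromatic memory structure (see \cite{Cas22}). Hence
\begin{equation}\label{eq:chain}
\mgen(L)\leq\mchr(L)\leq\rabin(L).
\end{equation}

\subsection{The general memory requirements are hard to approximate}\label{sec:general}

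We keep the notation of Section~\ref{sec:buchi}.

\begin{lemma}\label{lem:game}
If $G$ has an edge, there is a finite game with condition $L_{G,r}$ and no unlabelled edges which Eve wins, but not with any memory structure of size less than $(m/\alpha(G))^r$.
\end{lemma}
\begin{proof}
The game has three main vertices: $z_1$ and $z_2$, which belong to Adam, and $z_3$, which belongs to Eve. The initial vertex is $z_1$. They are joined by paths with fresh inner vertices:
\begin{itemize}
\item from $z_1$ to $z_2$, a path labelled $\enc x$ for each $x\in V^r$;
\item from $z_2$ to $z_3$, a path labelled $\enc t$ for each test $t$;
\item from $z_3$ to $z_1$, a path labelled $\enc i1$ for each target $i$.
\end{itemize}
A play is thus a sequence of rounds in which Eve chooses the targets. She wins by applying Lemma~\ref{lem:conflict}(4) to successive groups of $r$ rounds.

Consider a strategy for Eve using a memory structure $M$ with $|M|<(m/\alpha(G))^r$, and let $\mu_0$ be its initial element. For $l=1,2,\dots$, we define a conflict, a target and an element $\mu_l\in M$. Start in $z_1$ with memory $\mu_{l-1}$, and map each $x\in V^r$ to the memory on arrival in $z_2$. By Lemma~\ref{lem:conflict}(1), there is a conflict $(x^0_l,x^1_l,t_l)$ such that $x^0_l$ and $x^1_l$ lead to the same memory. If Adam plays either of them and then $t_l$, Eve answers with the same target $i_l$, and the play returns to $z_1$ with the same memory $\mu_l$.

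Therefore, for \emph{every} sequence of bits $b_1b_2\dots$, the rounds $(x^{b_l}_l,t_l,i_l)$ form a play consistent with the strategy. Fix $N$ and any $p_N\in[r]$. Applying Lemma~\ref{lem:conflict}(2) for $l=N,\dots,1$, we find bits $b_1,\dots,b_N$ for which the first $N$ rounds have a thread $p_0\dots p_N$. So the finitely branching tree of all such sequences $p_0b_1p_1\dots b_Np_N$ is infinite. By K\H{o}nig's lemma it has an infinite branch. This branch gives a play that is consistent with the strategy and has a thread, and Eve loses it.
\end{proof}

\begin{theorem}\label{thm:memory}
Let $0<\ee<1/2$. Given a deterministic Büchi automaton with $n$ states recognising a prefix-independent language $L\subseteq\{0,1\}^\omega$, it is $\NP$-hard to distinguish the following cases:
\begin{enumerate}[a)]
\item $\mgen(L)\leq\mchr(L)\leq n^\ee$.
\item $\mchr(L)\geq\mgen(L)\geq n^{1-\ee}$.
\end{enumerate}
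\end{theorem}
\begin{proof}
Use the reduction of Theorem~\ref{thm:buchi}. If $\chi(G)\leq m^{1/r}$, there is a deterministic Büchi automaton of size at most $n^\ee$, and \eqref{eq:chain} applies. If $\alpha(G)\leq m^{1/r}$, then $G$ has an edge, and Lemma~\ref{lem:game} gives $\mgen(L_{G,r})\geq m^{r-1}\geq n^{1-\ee}$.
\end{proof}

The upper bound in this proof uses the automaton itself as a memory, and the lower bound uses a finite game with no unlabelled edges. So the theorem holds whether or not games may be infinite or have unlabelled edges. It also holds if general memory structures may not be updated on unlabelled edges, which is the convention of Casares and Ohlmann \cite{CO25}. With that convention, they prove that deciding $\mgen(L)\leq k$, given $k$ and a deterministic parity automaton for $L$, is in $\NP$. We obtain the matching lower bound.

\begin{corollary}
Given $k$ and a deterministic parity automaton for $L$, deciding whether $L$ has memory at most $k$ in the sense of \cite{CO25} is $\NP$-complete. This remains true for Büchi automata over two letters.
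\end{corollary}

\section{The chromatic memory requirements of Muller conditions}\label{sec:chromatic}

Here we translate Theorem~\ref{thm:rabin} into a statement about games. Recall that the \emph{Zielonka tree} \cite{Zie98} of a Muller condition $\F$ over $\Gamma$ has its root labelled by $\Gamma$. The children of a node labelled by $B$ are labelled by the maximal non-empty sets $B'\subseteq B$ such that exactly one of $B$ and $B'$ belongs to $\F$. We need three known results.

\begin{proposition}\label{prop:known}
Let $\F$ be a Muller condition.
\begin{enumerate}[(1)]
\item \textup{\cite{Cas22}} We have $\mchr(L_\F)=\rabin(L_\F)$.
\item \textup{\cite{DJW97}} Give the value $1$ to each leaf of the Zielonka tree. Give an inner node the sum of the values of its children if its label is in $\F$, and their maximum otherwise. Then $\mgen(L_\F)$ is the value of the root.
\item \textup{\cite{CCF21}} A deterministic parity automaton for $L_\F$ can be built in polynomial time from the Zielonka tree.
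\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:chromatic}
Let $n\geq3$. Given a Muller condition $\F$ with $\mgen(L_\F)=2$, it is $\NP$-hard to distinguish the case $\mchr(L_\F)=2$ from the case $\mchr(L_\F)=n$. This holds whether $\F$ is given by the list of its elements, by its Zielonka tree, or by a deterministic parity or Rabin automaton.
\end{theorem}
\begin{proof}
Take the conditions $\F=\F_{H,n}$ from the proof of Theorem~\ref{thm:rabin}. There are polynomially many couples, and each contributes fewer than $2^8$ sets, so $\F$ can be listed in polynomial time.

The Zielonka tree has four levels. The root $\Gamma$ is not in $\F$, since it has more than eight letters. Its children are the sets $X\cup Y$, for the couples $(X,Y)$. The children of $X\cup Y$ are $X$ and $Y$. The children of a block are its subsets of size three, and these are leaves. So the tree can be built in polynomial time, and by Proposition~\ref{prop:known}(3) so can a parity automaton. A Rabin automaton is given by Lemma~\ref{lem:small}.

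Blocks have value $1$, the sets $X\cup Y$ have value $2$, and the root has value $2$. Thus $\mgen(L_\F)=2$, and $\mchr(L_\F)\geq2$ by~\eqref{eq:chain}. The result now follows from Theorem~\ref{thm:rabin} and Proposition~\ref{prop:known}(1).
\end{proof}

A memory structure with one state is always chromatic, so by Proposition~\ref{prop:known}(2) the Zielonka tree tells us whether $\mchr(L_\F)=1$. Deciding $\mchr(L_\F)\leq k$ is in $\NP$ \cite{Cas22,CO25}. Taking $n=k+1$ above therefore settles the complexity for every value of $k$.

\begin{corollary}
Fix $k\geq1$. Given the Zielonka tree of $\F$, deciding whether $\mchr(L_\F)\leq k$ is in $\PT$ if $k=1$, and is $\NP$-complete if $k\geq2$.
\end{corollary}

\section{Conclusions and open questions}

The $\NP$-completeness results of \cite{Cas22} hold with the widest possible gap: a Rabin automaton with $n$ states may be minimal or reducible to two states, and it is $\NP$-hard to tell which. With a single Rabin pair and two letters, the minimal size is still $\NP$-hard to approximate within $n^{1-\ee}$, and so are the general and chromatic memory requirements.

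For deterministic Büchi automata, we have not determined the best guarantee as a function of the optimum $k$ alone. Corollary~\ref{cor:models} excludes every polynomial in $k$, while Remark~\ref{rem:limit} achieves $3^k$. Is $2^{o(k)}$ possible in polynomial time?

Our hardness results for parity automata and for general memory need a bound $k$ that grows with the input. We do not know whether either problem is $\NP$-hard for some fixed $k$. In particular, we leave open the complexity of deciding whether $\mgen(L)\leq2$, given a deterministic parity automaton for $L$.

\end{document}
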